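\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Complex projective towers without K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\C P$-tower is a manifold obtained from a point by repeatedly projectivizing complex vector bundles. Up to dimension $8$, every $\C P$-tower is diffeomorphic to a smooth projective variety. In all dimensions, $\C P$-towers are simply connected, formal and symplectic, and they satisfy the hard Lefschetz theorem and the Hodge--Riemann relations. We prove that, nevertheless, in every even dimension at least $14$ there are infinitely many $\C P$-towers which are not homeomorphic to any compact K\"ahler manifold. The main step is a rigidity theorem of Hirzebruch--Kodaira type: for a family of $3$-stage towers, the cohomology ring and the Pontryagin classes force a K\"ahler manifold to be a tower of holomorphic projective bundles.
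\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect1}

Let $C_0$ be a point, and for $i=1,\dots,k$ let $C_i=P(\xi_{i-1})$ be the bundle of lines in a complex vector bundle $\xi_{i-1}$ over $C_{i-1}$. Following Kuroki and Suh \cite{KS}, we call the sequence
\begin{equation*}
C_k\longrightarrow C_{k-1}\longrightarrow\cdots\longrightarrow C_1\longrightarrow C_0,
\end{equation*}
and also the closed manifold $C_k$, a {\it $\C P$-tower} of height $k$. The bundles $\xi_i$ are only required to be smooth. If all of them are sums of line bundles, then $C_k$ is a projective toric manifold, called a {\it generalized Bott manifold} \cite{CMS}. Milnor hypersurfaces and the full flag manifolds of types $A$ and $C$ are further examples.

Work on these manifolds has centered on the cohomological rigidity problem, which asks whether the cohomology ring determines the diffeomorphism type within a given class. The answer is affirmative for Bott manifolds \cite{CHJ} and for $2$-stage generalized Bott manifolds \cite{CMS}, and negative for toric manifolds \cite{FGIL}. Kuroki and Suh \cite{KS} classified the $\C P$-towers up to dimension $6$, found them to be rigid, and showed that rigidity fails in dimension $8$, by means of the Atiyah--Rees bundles over $\C P^3$ \cite{AR}.

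Every manifold just mentioned is an algebraic variety. In fact, by theorems of Schwarzenberger and of B\u{a}nic\u{a} and Putinar, each $\C P$-tower of dimension at most $8$ is diffeomorphic to a smooth projective variety (Proposition~\ref{low}). Moreover, the classical obstructions to a K\"ahler structure vanish for $\C P$-towers of any dimension (Proposition~\ref{package}). This leads to a basic question about the class: is every $\C P$-tower diffeomorphic to a projective variety, or at least to a K\"ahler manifold? We answer it in the negative.

\begin{theorem}\label{main}
For every $n\ge 7$ there are infinitely many $2n$-dimensional $\C P$-towers of height $3$, pairwise not homotopy equivalent, none of which is homeomorphic to a compact K\"ahler manifold.
\end{theorem}

The examples are as follows. For $b\ge2$ and $m\ge1$, let
\begin{equation*}
B_{b,m}=P\bigl(\cO(m)\oplus\cO(-m)\oplus\cO^{\oplus(b-1)}\bigr)\longrightarrow \C P^2 .
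\end{equation*}
This is a generalized Bott manifold with fibre $\C P^b$. Let $x$ be the hyperplane class of $\C P^2$, and let $y$ be the first Chern class of the dual of the tautological line bundle over $B_{b,m}$. For $d\ge 1$ we consider a complex vector bundle $E$ of rank $2$ over $B_{b,m}$ with
\begin{equation}\label{chern}
c_1(E)=0,\qquad c_2(E)=-d(x^2+y^2),
\end{equation}
and we put $M=P(E)$. The dimension of $M$ is $2n$, where $n=b+3$.

To prove that $M$ is not K\"ahler, it would not be enough to show that $E$ has no holomorphic structure. A K\"ahler structure on $M$ has a priori nothing to do with the fibration, and even if the fibration is holomorphic, the complex structure of the base need not be the toric one. The main work of the paper is to control all K\"ahler structures at once.

\begin{theorem}\label{main2}
Let $b\ge 2$, and let $m$ be a positive multiple of $(b+1)(b+2)$. There is a positive integer $N$ such that the following hold for every positive multiple $d$ of $N$ which is not a sum of two rational squares.
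\begin{enumerate}
\item There is a bundle $E$ satisfying \eqref{chern}.
\item Let $E$ be any such bundle and $M=P(E)$. Let $X$ be a compact K\"ahler manifold with a graded ring isomorphism $H^*(X;\Z)\simeq H^*(M;\Z)$ preserving the Pontryagin classes. Then $X$ is a holomorphic $\C P^1$-bundle over a holomorphic $\C P^b$-bundle over a smooth projective surface.
\item If $b\ge4$, then no such $X$ exists.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{package}, this gives the following.

\begin{corollary}\label{main-cor}
In every even dimension at least $14$ there is a symplectic $\C P^1$-bundle over a projective toric manifold which is simply connected and formal, satisfies the hard Lefschetz theorem and the Hodge--Riemann relations for the Hodge structure $H^{2p}=H^{p,p}$, and is not homeomorphic to a compact K\"ahler manifold.
\end{corollary}

Let us compare these results with earlier work. Voisin \cite{Vo} found projective bundles over K\"ahler manifolds which are not K\"ahler because their cohomology algebras carry no suitable Hodge structure. That obstruction vanishes for $\C P$-towers. Lindsay and Panov \cite{LP} studied non-K\"ahler symplectic forms on $\C P^1$-bundles over $\C P^2$, where the underlying manifolds are projective. The model for Theorem~\ref{main2}\,(2) is the theorem of Hirzebruch--Kodaira \cite{HK} and Yau \cite{Ya} that a K\"ahler manifold homeomorphic to $\C P^n$ is biholomorphic to it, and we borrow from \cite{HK} the idea of finding $c_1$ from the Todd genus. The use of the cohomology ring to restrict extremal contractions appears, for threefolds, in the work of Schreieder and Tasin \cite{ST}. The last step of our proof is a Chern class identity on a product of two surfaces (Lemma~\ref{product}). It comes from the Bianchi identity for the Atiyah class (cf.\ \cite{Ka}); we include a proof and claim no novelty for it. Dimensions $10$ and $12$ remain undecided; see Remark~\ref{open}.

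The paper is arranged as follows. Section~\ref{sect2} collects general facts on $\C P$-towers and the results we quote from algebraic geometry. In Section~\ref{sect3}, we compute the intersection numbers and the Riemann--Roch polynomial of $M$. In Section~\ref{sect4}, we prove that a K\"ahler manifold with these invariants is a holomorphic tower. In Section~\ref{sect5}, we show that no such holomorphic tower exists for $b\ge4$, and we finish the proofs of Theorems~\ref{main} and~\ref{main2}.

\section{Some preliminaries}\label{sect2}

Cohomology has integer coefficients unless stated otherwise. We do not distinguish a class from its pull-back, and we identify a class of top degree with its integral. For a complex vector bundle $\xi$ of rank $r$ over $Z$, the {\it tautological class} of $P(\xi)$ is $z=c_1(\cO(1))$, where $\cO(1)$ is dual to the tautological line bundle. The Borel--Hirzebruch formula \cite{BH} reads
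\begin{equation}\label{BH}
H^*(P(\xi))\simeq H^*(Z)[z]/\langle z^r+c_1(\xi)z^{r-1}+\cdots+c_r(\xi)\rangle .
\end{equation}
The tangent bundle along the fibres is stably isomorphic to $\xi\otimes\cO(1)$. In particular, a $\C P$-tower has a natural almost complex structure.

The next two propositions follow from standard results. They give the context for our theorems and are not used in Sections~\ref{sect3} and~\ref{sect4}.

\begin{proposition}\label{low}
A $\C P$-tower of dimension at most $8$ is diffeomorphic to a smooth projective variety.
\end{proposition}
\begin{proof}
By induction on the height, we may assume that $C_{k-1}$ is a smooth projective variety of complex dimension at most $3$ whose cohomology is generated by divisor classes. On such a variety every topological vector bundle has an algebraic structure. This is clear for curves, and is proved in \cite{Sc} for surfaces and in \cite{BP} for threefolds. Hence $C_k=P(\xi_{k-1})$ is again projective, and its cohomology is generated by divisor classes by \eqref{BH}.
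\end{proof}

\begin{proposition}\label{package}
A $\C P$-tower is simply connected and formal. It has a symplectic form whose class satisfies the hard Lefschetz theorem and the Hodge--Riemann relations for the Hodge structure $H^{2p}=H^{p,p}$.
\end{proposition}
\begin{proof}
Simple connectivity is clear. The rational cohomology ring is a complete intersection by \eqref{BH}, which implies formality \cite{Su}. Suppose that $\omega$ is a form on $Z=C_{k-1}$ with the stated properties. Let $\sigma$ be the Chern form of $\cO(1)$ on $P(\xi_{k-1})$ for a Hermitian connection on $\xi_{k-1}$. Then $\omega+\varepsilon\sigma$ is symplectic for small $\varepsilon>0$ \cite{Th}. In terms of $z'=\varepsilon z$, the relation in \eqref{BH} becomes $z'^{\,r}+\varepsilon c_1z'^{\,r-1}+\cdots+\varepsilon^rc_r=0$. As $\varepsilon\to0$, the real cohomology ring with the class $[\omega]+z'$ therefore converges to that of $Z\times\C P^{r-1}$ with a product class. The two properties hold for this product, and they are open conditions.
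\end{proof}

The following well-known fact provides the bundles $E$.

\begin{lemma}\label{exist}
Let $Z$ be a finite CW complex. There is $N_0\ge 1$ such that each class in $N_0H^4(Z)$ is the second Chern class of an $SU(2)$-bundle over $Z$.
\end{lemma}
\begin{proof}
Put $K=K(\Z,4)$, and let $\mu_N\colon K\to K$ be multiplication by $N$. If $\pi$ is a finite abelian group and $j>0$, then any class in $H^j(K;\pi)$ is killed by some $\mu_N^*$. Indeed, for $\pi=\Z/p$ we can take $N=p$, since the ring $H^*(K;\Z/p)$ is generated by Steenrod operations applied to the fundamental class. The general case follows by induction on $|\pi|$.

The map $c_2\colon BSU(2)\to K$ is the first Postnikov section of $BSU(2)$, and all higher homotopy groups of $BSU(2)$ are finite. Killing the $k$-invariants one at a time, we find $N_0$ such that $\mu_{N_0}$ lifts to the Postnikov section of level $\max(4,\dim Z)$. Any map from $Z$ to this section lifts to $BSU(2)$.
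\end{proof}

Now let $X$ be a smooth projective variety of complex dimension $n\ge2$. By the Hodge index theorem and continuity, a nef class $L$ and an arbitrary divisor class $D$ satisfy
\begin{equation}\label{index}
(L^n)\,(D^2L^{n-2})\le (DL^{n-1})^2 .
\end{equation}
We shall also use three results on contractions.

\begin{theorem}[{\cite[Theorems 1.24 and 3.7]{KM}}]\label{cone}
Suppose that $K_X$ is not nef. Then there are a rational curve $C$ with $0<-K_X\cdot C\le n+1$ and a surjective morphism $\varphi\colon X\to Y$ with connected fibres onto a normal projective variety, with the following properties. A curve is contracted by $\varphi$ if and only if its numerical class is proportional to that of $C$. The divisor $-K_X$ is $\varphi$-ample. A line bundle of degree $0$ on $C$ is the pull-back of a line bundle on $Y$.
\end{theorem}

\begin{theorem}[Ando \cite{An}, Wi\'sniewski {\cite[Theorem 1.2]{Wi}}]\label{ando}
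If all fibres of $\varphi$ in Theorem~\ref{cone} have dimension at most $1$, then $Y$ is smooth, and $\varphi$ is either the blow-up of $Y$ along a smooth subvariety of codimension $2$ or a conic bundle.
\end{theorem}

\begin{theorem}[Fujita {\cite[Lemma 2.12]{Fu}}]\label{fujita}
Let $\psi\colon Y\to S$ be a surjective morphism from a smooth projective variety to a normal projective variety, all of whose fibres have dimension $b$. Let $L$ be a $\psi$-ample line bundle such that a general fibre, with the restriction of $L$, is $(\C P^b,\cO(1))$. Then $S$ is smooth and $(Y,L)\simeq(P(W),\cO(1))$ for an algebraic vector bundle $W$ of rank $b+1$ over $S$.
\end{theorem}

\section{$\C P^1$-bundles over $B_{b,m}$ and their invariants}\label{sect3}

From now on, $b\ge2$, $n=b+3$, and $m$ is a positive multiple of $(b+1)(b+2)$; thus $m\ge12$. We write $B=B_{b,m}$. Let $E$ satisfy \eqref{chern}, and let $z$ be the tautological class of $M=P(E)$. By \eqref{BH},
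\begin{align}
H^*(B)&\simeq\Z[x,y]/\langle x^3,\ y^{b+1}-m^2x^2y^{b-1}\rangle,\label{ringB}\\
H^*(M)&\simeq H^*(B)[z]/\langle z^2-d(x^2+y^2)\rangle.\label{ringM}
\end{align}
The orientations are given by $x^2y^b=1$ on $B$ and $x^2y^bz=1$ on $M$. The tangent bundle along the fibres of $M\to B$ is a line bundle with first Chern class $2z$. Hence
\begin{align*}
c_1(M)&=3x+(b+1)y+2z,\\
p(M)&=(1+x^2)^3(1+y^2)^{b-1}\bigl(1+(y+mx)^2\bigr)\bigl(1+(y-mx)^2\bigr)(1+4z^2).
\end{align*}
Changing the sign of any one of $x,y,z$ defines an automorphism of $H^*(M)$ which fixes $p(M)$.

We define the {\it Riemann--Roch polynomial} of $M$ by
\begin{equation*}
\chi_M(\lambda)=\int_Me^{\lambda}\Td(M)=\int_Me^{\lambda+c_1(M)/2}\hat A(M),\qquad \lambda\in H^2(M).
\end{equation*}
The main result of this section says that it takes the values $\pm1$ at only eight classes.

\begin{proposition}\label{RR}
There is $N_1\ge1$, depending only on $b$ and $m$, such that the following holds whenever $N_1$ divides $d$. A class $\lambda=ix+jy+kz\in H^2(M)$ satisfies $\chi_M(\lambda)=\pm1$ if and only if
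\begin{equation*}
i\in\{0,-3\},\qquad j\in\{0,-b-1\},\qquad k\in\{0,-2\}.
\end{equation*}
In that case $\chi_M(\lambda)=(-1)^j(-1)^{j/(b+1)}(k+1)$. That is, the choices $j=-b-1$ and $k=-2$ contribute the signs $(-1)^b$ and $-1$, respectively.
\end{proposition}
\begin{proof}
We first compute the integer $\chi_B(i,j)=\chi(B,\cO(ix+jy))$. Let $W_0=\cO(m)\oplus\cO(-m)\oplus\cO^{\oplus(b-1)}$. For $j\ge0$ we have $\chi_B(i,j)=\chi(\C P^2,S^jW_0^*\otimes\cO(i))$. Since $x^3=0$,
\begin{equation*}
\sum_{j\ge0}\ch(S^jW_0^*)\,T^j=\frac{1}{(1-T)^{b-1}(1-Te^{mx})(1-Te^{-mx})}
=\frac1{(1-T)^{b+1}}+\frac{m^2x^2\,T}{(1-T)^{b+3}}.
\end{equation*}
Therefore
\begin{equation}\label{chiB}
\chi_B(i,j)=\binom{j+b}{b}\left[\binom{i+2}{2}+\frac{m^2\,j(j+b+1)}{(b+1)(b+2)}\right].
\end{equation}
Both sides are polynomials, so this holds for all $i,j\in\Z$. By the choice of $m$, both factors are integers. The first is $\pm1$ only for $j=0$ and $j=-b-1$, where it equals $1$ and $(-1)^b$. For these $j$ the second factor is $\binom{i+2}2$, which is $\pm1$ only for $i=0,-3$, and then it equals $1$.

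Put $q=x^2+y^2$, and let $\theta$ be a formal square root of $dq$. The Todd class of the fibres of $M\to B$ is $ze^z/\sinh z$. Integration along the fibres sends $z^{2s}$ to $0$ and $z^{2s+1}$ to $\theta^{2s}$. Hence it sends $e^{kz}\cdot ze^z/\sinh z$ to
\begin{equation}\label{sinh}
\frac{\sinh((k+1)\theta)}{\sinh\theta}=(k+1)\Bigl(1+\sum_{s\ge1}g_s(k)\,d^sq^s\Bigr),
\end{equation}
where the $g_s\in\Q[k]$ are universal polynomials. It follows that
\begin{equation*}
\chi_M(\lambda)=(k+1)\Bigl(\chi_B(i,j)+\sum_{s\ge1}d^sR_s(i,j,k)\Bigr),\qquad
R_s=g_s(k)\int_Bq^se^{ix+jy}\Td(B).
\end{equation*}
The polynomials $R_s\in\Q[i,j,k]$ do not depend on $d$, and only finitely many are non-zero. Let $N_1$ be a common denominator of their coefficients. If $N_1$ divides $d$, then $\chi_M(\lambda)$ is an integer multiple of $k+1$. So $\chi_M(\lambda)=\pm1$ implies $k\in\{0,-2\}$. For these $k$ the left side of \eqref{sinh} equals $k+1$, whence $\chi_M(\lambda)=(k+1)\chi_B(i,j)$. The proposition now follows from \eqref{chiB}.
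\end{proof}

We next record the intersection numbers. By \eqref{ringB}, we have $x^2y^b=1$, $xy^{b+1}=0$ and $y^{b+2}=m^2$ on $B$. So for $\ell=\alpha x+\beta y$,
\begin{equation}\label{numbersB}
\begin{aligned}
x^2\ell^b&=\beta^b, & y\ell^{b+1}&=\beta^{b-1}\Bigl(\tbinom{b+1}2\alpha^2+m^2\beta^2\Bigr),\\
x\ell^{b+1}&=(b+1)\alpha\beta^b,\qquad & \ell^{b+2}&=\beta^b\Bigl(\tbinom{b+2}2\alpha^2+m^2\beta^2\Bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{numbersM}
For $L=\alpha x+\beta y+\gamma z\in H^2(M;\R)$, we have
\begin{equation*}
x^2L^{n-2}=f,\qquad xL^{n-1}=(n-1)\alpha f,\qquad L^n=\tbinom n2\alpha^2f+g,
\end{equation*}
where
\begin{align*}
f(\beta,\gamma)&=\sum_{e\ge0}\binom{n-2}{2e+1}d^e\beta^{n-3-2e}\gamma^{2e+1}
=\frac{(\beta+\gamma\sqrt d)^{n-2}-(\beta-\gamma\sqrt d)^{n-2}}{2\sqrt d},\\
g(\beta,\gamma)&=\sum_{e\ge0}\binom{n}{2e+1}(m^2+e)\,d^e\beta^{n-1-2e}\gamma^{2e+1}.
\end{align*}
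In particular, $f>0$ and $g\ge m^2\beta^2f$ if $\beta,\gamma>0$.
\end{lemma}
\begin{proof}
Put $L_0=\beta y+\gamma z$. The automorphism $x\mapsto-x$ preserves the orientation, so $xL_0^{n-1}=0$. Since $x^3=0$, the three formulas hold with $f=x^2L_0^{n-2}$ and $g=L_0^n$. To evaluate these, expand the powers of $L_0$. Only the odd powers $z^{2e+1}=d^e(x^2+y^2)^ez$ contribute, and on $B$ we have $x^2y^{b-2e}(x^2+y^2)^e=1$ and $y^{b+2-2e}(x^2+y^2)^e=m^2+e$. The last assertion follows by comparing coefficients.
\end{proof}

\begin{lemma}\label{cube}
If $L\in H^2(M;\R)$ and $L^3=0$, then $L\in\R x$.
\end{lemma}
\begin{proof}
Write $L=\ell+\gamma z$ with $\ell=\alpha x+\beta y$. The coefficient of $z$ in $L^3$ is $\gamma\bigl(3\ell^2+\gamma^2d(x^2+y^2)\bigr)$. The classes $x^2,xy,y^2$ are linearly independent, so this vanishes only if $\gamma=0$. Then $\ell^{b+2}=0$, and \eqref{numbersB} gives $\beta=0$.
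\end{proof}

\section{K\"ahler manifolds with the invariants of $M$}\label{sect4}

In this section we assume that $N_1$ divides $d$ and that $d$ is not a sum of two rational squares. We prove the following precise form of Theorem~\ref{main2}\,(2).

\begin{theorem}\label{rigid}
Let $X$ be a compact K\"ahler manifold with a graded ring isomorphism $H^*(X)\simeq H^*(M)$ preserving the Pontryagin classes. After composing the isomorphism with sign changes of $x,y,z$, the following hold.
\begin{enumerate}
\item $X=P(F)$ for an algebraic vector bundle $F$ of rank $2$ over a smooth projective variety $Y$. The classes $x,y$ come from $Y$, and $c_1(F)=0$, $c_2(F)=-d(x^2+y^2)$.
\item $Y=P(W)$ for an algebraic vector bundle $W$ of rank $b+1$ over a smooth projective surface $S$. The class $y$ is the tautological class, and $x$ or $-x$ comes from an ample line bundle on $S$.
\end{enumerate}
\end{theorem}

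We identify $H^*(X)$ with $H^*(M)$. The first task is to find the Hodge structure and the first Chern class of $X$.

\begin{lemma}\label{c1}
The manifold $X$ is projective, $H^{p,q}(X)=0$ for $p\ne q$, and $\operatorname{Pic}(X)=H^2(X)$. After sign changes of $x,y,z$, the orientations of $X$ and $M$ agree, and
\begin{equation*}
-K_X=3x+(b+1)y+2z,\qquad \chi(X,\lambda)=\chi_M(\lambda)\quad\text{for all }\lambda\in\operatorname{Pic}(X).
\end{equation*}
\end{lemma}
\begin{proof}
The Hodge decomposition defines an action of the circle on $H^*(X;\R)$ by graded ring automorphisms. By Lemma~\ref{cube}, this action preserves the line $\R x$, so it fixes $x$. Thus $x$ is of type $(1,1)$. As $x^3=0$, it is not proportional to a K\"ahler class, and so $h^{1,1}\ge2$. Since $2h^{2,0}+h^{1,1}=3$, we obtain $h^{2,0}=0$. The cohomology ring is generated by $H^2$, so $H^{p,q}(X)=0$ for $p\neq q$. Consequently $\operatorname{Pic}(X)=H^2(X)$, $\chi(\cO_X)=1$, and $X$ is projective by Kodaira's theorem.

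The mod $2$ cohomology ring is also generated in degree $2$, so our identification commutes with $Sq^2$. By Wu's formula it preserves $w_2$. Hence $c_1(X)=c_1(M)+2\lambda_0$ for some $\lambda_0\in H^2(M)$. We have $\hat A(X)=\hat A(M)$ by assumption, and $\int_X=\eta\int_M$ with $\eta=\pm1$. The Riemann--Roch theorem gives
\begin{equation*}
1=\chi(\cO_X)=\eta\,\chi_M(\lambda_0).
\end{equation*}
By Proposition~\ref{RR}, $c_1(X)=\pm3x\pm(b+1)y\pm2z$. Sign changes fix $p(M)$, so we may assume that all three signs are positive. Then $\lambda_0=0$, hence $\eta=1$, and $\Td(X)=\Td(M)$.
\end{proof}

We keep this normalization in what follows.

\begin{lemma}\label{notnef}
The canonical class $K_X$ is not nef.
\end{lemma}
\begin{proof}
We show that \eqref{index} fails for $L=K_X$ and $D=x$. Neither side of \eqref{index} changes when $L$ is replaced by $-L$. So we may apply Lemma~\ref{numbersM} with $(\alpha,\beta,\gamma)=(3,n-2,2)$. The left side is at least $m^2(n-2)^2f^2$, and the right side is $9(n-1)^2f^2$, where $f>0$. Since $m\ge12$, the left side is larger.
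\end{proof}

Let $\varphi\colon X\to Y$ be a contraction given by Theorem~\ref{cone}. For a curve $C$ contracted by $\varphi$, we write
\begin{equation*}
(s,t,r)=(x\cdot C,\ y\cdot C,\ z\cdot C)\ne(0,0,0).
\end{equation*}
The arithmetic condition on $d$ enters in the next lemma.

\begin{lemma}\label{fibres}
Every fibre of $\varphi$ has dimension at most $1$.
\end{lemma}
\begin{proof}
Suppose that a fibre contains an irreducible surface $\Sigma$, and let $A$ be an ample class. For $\lambda\in\operatorname{Pic}(X)$, the class $(A\cdot C)\lambda-(\lambda\cdot C)A$ has degree $0$ on $C$. It therefore comes from $Y$ and is trivial on $\Sigma$. Evaluating the relation $z^2=d(x^2+y^2)$ on $\Sigma$, we get
\begin{equation*}
\bigl(r^2-d(s^2+t^2)\bigr)\,A^2\cdot\Sigma=0 .
\end{equation*}
Hence $r^2=d(s^2+t^2)$ and $(s,t)\ne(0,0)$. But then
$d=\bigl(\frac{rs}{s^2+t^2}\bigr)^2+\bigl(\frac{rt}{s^2+t^2}\bigr)^2$, contrary to our assumption.
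\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}\,(1)]
By Lemma~\ref{fibres} and Theorem~\ref{ando}, $Y$ is smooth and there are two cases.

\medskip\noindent
\textbf{CASE I: $\varphi$ is the blow-up of a smooth subvariety of codimension $2$.}
We show that this case does not occur. Let $D$ be the exceptional divisor, and let $C$ be a fibre of $D\to\varphi(D)$. Then $K_X=\varphi^*K_Y+D$ and $D\cdot C=K_X\cdot C=-1$. Since $R\varphi_*\cO_X(D)=\cO_Y=R\varphi_*\cO_X$, we have
\begin{equation*}
\chi_M(D)=\chi(X,D)=\chi(\cO_X)=1.
\end{equation*}
By Proposition~\ref{RR}, the class $-D$ is the sum of some of the three classes $3x$, $(b+1)y$ and $2z$. We go through the possibilities.
\begin{itemize}
\item The sum has at least two terms, because $D\cdot C=-1$ shows that $D$ is primitive.
\item If $-D=3x+(b+1)y+2z$, then $K_X=D$ is effective. This contradicts $H^{n,0}(X)=0$.
\item If $-D=3x+2z$, then $\chi_M(D)=-1$, a contradiction.
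\item If $-D=(b+1)y+2z$, then $\chi_M(D)=(-1)^{b+1}$, so $b$ is odd. Then $D$ is divisible by $2$, a contradiction.
\end{itemize}
It remains to consider $-D=3x+(b+1)y$. From $D\cdot C=K_X\cdot C=-1$, we obtain
\begin{equation}\label{degree}
3s+(b+1)t=1,\qquad r=0.
\end{equation}
Put $(\alpha,\beta)=(t,-s)$ and $\ell=\alpha x+\beta y$. Both $z$ and $\ell$ have degree $0$ on $C$, so they come from $Y$. Since $\dim\varphi(D)=n-2=b+1$, it follows that $Dz\ell^{b+1}=0$. On the other hand, by \eqref{numbersB},
\begin{equation*}
-Dz\ell^{b+1}=\int_B\bigl(3x+(b+1)y\bigr)\ell^{b+1}
=(b+1)\beta^{b-1}\Bigl(\tbinom{b+1}2\alpha^2+3\alpha\beta+m^2\beta^2\Bigr).
\end{equation*}
The last factor is a positive definite quadratic form. Hence $\beta=0$, that is, $s=0$. This contradicts \eqref{degree}.

\medskip\noindent
\textbf{CASE II: $\varphi$ is a conic bundle.}
Let $C$ be a general fibre, so that
\begin{equation}\label{degree2}
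-K_X\cdot C=3s+(b+1)t+2r=2 .
\end{equation}
We claim that $s=t=0$. Put $V(\alpha,\beta,\gamma)=(\alpha x+\beta y+\gamma z)^n$. Classes of degree $0$ on $C$ come from $Y$, and $\dim Y=n-1$. Therefore the linear form $s\alpha+t\beta+r\gamma$ divides $V$.

Suppose that $(s,t)\ne(0,0)$. Then this form also divides the polynomial $V/\gamma$. By Lemma~\ref{numbersM},
\begin{equation*}
(V/\gamma)|_{\gamma=0}=n\beta^b\Bigl(\tbinom{b+2}2\alpha^2+m^2\beta^2\Bigr),
\end{equation*}
whose only real linear factor is $\beta$. So $s=0$ and $t\ne0$. Now $t\beta+r\gamma$ divides $V$, and hence it divides $\binom n2f$, the coefficient of $\alpha^2$ in $V$. Thus $f(r,-t)=0$, which means that
\begin{equation*}
(r-t\sqrt d)^{n-2}=(r+t\sqrt d)^{n-2}.
\end{equation*}
Taking absolute values, we find $r=0$. Then \eqref{degree2} reads $(b+1)t=2$, which is impossible. This proves the claim, and $r=1$.

The classes $x$ and $y$ now vanish on all contracted curves, so $-K_X$ has even degree on each of them. A component of a singular conic would have degree $1$. Hence $\varphi$ is a $\C P^1$-bundle, and $z$ has degree $1$ on its fibres. Therefore $X=P(F)$ with $F=(\varphi_*\cO_X(z))^*$, and $z$ is the tautological class. The classes $x,y$ come from $Y$. Comparing \eqref{BH} with the relation $z^2=d(x^2+y^2)$, we obtain $c_1(F)=0$ and $c_2(F)=-d(x^2+y^2)$.
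\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}\,(2)]
By part (1) and \eqref{BH}, we have $\dim Y=b+2$ and $H^2(Y)=\Z x\oplus\Z y$. The relations in \eqref{ringB} and the formulas \eqref{numbersB} hold on $Y$. Since $c_1(F)=0$, we also have $-K_Y=3x+(b+1)y$.

Let $\ell=\alpha x+\beta y$ be nef on $Y$, with $\beta\ne0$. By \eqref{index} with $D=x$ and by \eqref{numbersB},
\begin{equation*}
\tbinom{b+2}2\alpha^2+m^2\beta^2\le(b+1)^2\alpha^2 .
\end{equation*}
Since $m\ge(b+1)(b+2)$, this gives
\begin{equation}\label{slope}
|\alpha|\ge(b+2)|\beta| .
\end{equation}
In particular, $K_Y$ is not nef. By Theorem~\ref{cone}, there is a contraction $\psi\colon Y\to S$ of a curve $C$ such that $s=x\cdot C$ and $t=y\cdot C$ satisfy
\begin{equation}\label{length}
0<3s+(b+1)t\le b+3 .
\end{equation}
The variety $S$ is not a point, because $Y$ has Picard number $2$. Let $\ell=\alpha x+\beta y\neq0$ be the pull-back of an ample class on $S$. It is nef, and $\alpha s+\beta t=0$.

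Suppose that $\beta\neq0$. Then $s\ne0$, and $|t|\ge(b+2)|s|$ by \eqref{slope}. Hence
\begin{equation*}
|3s+(b+1)t|\ge(b+1)(b+2)-3>b+3,
\end{equation*}
which contradicts \eqref{length}. So $\beta=0$ and $s=0$. It follows that $x$ or $-x$ comes from an ample line bundle on $S$. As $x^2\ne0$ and $x^3=0$, we have $\dim S=2$.

Since $-K_Y$ is $\psi$-ample, so is $y$. The class $x$ is trivial on each fibre, and $y^{b+1}=m^2x^2y^{b-1}$. Therefore no fibre contains a subvariety of dimension $b+1$, and all fibres have dimension $b$. A general fibre is smooth and has anticanonical class $(b+1)y$. By the theorem of Kobayashi and Ochiai \cite{KO}, it is $\C P^b$ with hyperplane class $y$. Theorem~\ref{fujita} now completes the proof.
\end{proof}

\begin{remark}
If $X$ is simply connected, for instance homeomorphic to $M$, then $S$ is simply connected with $b_2(S)=1$. In that case $S=\C P^2$ by Yau's theorem \cite{Ya}. We do not need this fact.
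\end{remark}

\section{Non-K\"ahler $\C P$-towers of dimension at least $14$}\label{sect5}

Theorem~\ref{rigid} gives no control of the holomorphic structures of $W$ and $F$, which may be arbitrarily unstable. The aim of this section is the following restriction, which holds for all of them.

\begin{proposition}\label{obstruction}
Let $S$ be a smooth projective surface, and let $x\in H^2(S)$ be such that $x$ or $-x$ is ample. Let $W$ be an algebraic vector bundle of rank at least $5$ over $S$, and let $y$ be the tautological class of $P(W)$. If a holomorphic vector bundle $F$ of rank $2$ over $P(W)$ satisfies
\begin{equation*}
c_1(F)^2-4c_2(F)=a_{11}x^2+2a_{12}xy+a_{22}y^2\qquad (a_{ij}\in\R),
\end{equation*}
then $a_{11}a_{22}=a_{12}^2$.
\end{proposition}

We shall reduce it to the case of a product.

\begin{lemma}\label{product}
Let $S_1,S_2$ be smooth projective surfaces, and let $u_i\in H^{1,1}(S_i)$ be real classes with $u_i^2\ne0$. If a holomorphic vector bundle $F$ of rank $2$ over $Z=S_1\times S_2$ satisfies
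\begin{equation*}
c_1(F)^2-4c_2(F)=a_{11}u_1^2+2a_{12}u_1u_2+a_{22}u_2^2,
\end{equation*}
then $a_{11}a_{22}=a_{12}^2$.
\end{lemma}
\begin{proof}
We say that a differential form on $Z$ has {\it weight} $(p_1,p_2)$ if each of its terms contains $p_i$ holomorphic differentials from $S_i$. Antiholomorphic differentials are not counted. The operator $\db$ preserves the weight, so Dolbeault cohomology is graded by weight. We have $\partial=\partial_1+\partial_2$, where $\partial_i$ raises $p_i$ by one and anticommutes with $\db$.

Choose a Hermitian metric on $F$. In a local holomorphic frame, the Chern connection is given by a matrix $A$ of $(1,0)$-forms, and its curvature is $\Theta=\db A$. Write $A=A_1+A_2$ and $\Theta=\Theta_1+\Theta_2$ according to the weights $(1,0)$ and $(0,1)$. Then the $\Theta_i=\db A_i$ are globally defined $\db$-closed forms with values in $\operatorname{End}F$. The form
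\begin{equation*}
\Psi=\partial_1\Theta_2+A_1\wedge\Theta_2-\Theta_2\wedge A_1
\end{equation*}
is the component of weight $(1,1)$ of the covariant derivative of $\Theta_2$, so it is globally defined too. Since $\db\Theta_2=0$, we have
\begin{equation}\label{commute}
\db\Psi=\Theta_1\wedge\Theta_2-\Theta_2\wedge\Theta_1=[\Theta_1,\Theta_2].
\end{equation}

Let $T_i$ be the trace-free part of $\Theta_i$, and put $\tau_{ij}=\tr(T_i\wedge T_j)$. The entries of the $T_i$ are $2$-forms, so they commute with one another. Hence $[T_1,T_2]=[\Theta_1,\Theta_2]$. Moreover, we may use the identity
\begin{equation*}
\tr\bigl([T_1,T_2]^2\bigr)=2(\tau_{12}^2-\tau_{11}\tau_{22}),
\end{equation*}
which holds for trace-free $2\times2$ matrices over any commutative ring. By \eqref{commute}, its left side is $\db\tr(\Psi\wedge\db\Psi)$. This is a form of type $(4,4)$ on the complex fourfold $Z$, so Stokes' theorem gives
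\begin{equation}\label{gram}
\int_Z(\tau_{12}^2-\tau_{11}\tau_{22})=0.
\end{equation}

By Chern--Weil theory, $\tau_{11}+2\tau_{12}+\tau_{22}$ represents $-2\pi^2(c_1(F)^2-4c_2(F))$. As $Z$ is K\"ahler, the same is true in Dolbeault cohomology. The three terms have weights $(2,0)$, $(1,1)$ and $(0,2)$, and so do $u_1^2$, $u_1u_2$ and $u_2^2$. Therefore the Dolbeault class of $\tau_{ij}$ is $-2\pi^2a_{ij}u_iu_j$. Now \eqref{gram} becomes
\begin{equation*}
(a_{12}^2-a_{11}a_{22})\int_{S_1}u_1^2\int_{S_2}u_2^2=0,
\end{equation*}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstruction}]
Choose a line bundle $H$ on $S$, with $c_1(H)=kx$ for some $k\in\Z$, such that $W\otimes H$ is globally generated. In a vector space of dimension $w\ge5$, the linearly dependent triples of vectors have codimension $w-2>\dim S$. So three general sections of $W\otimes H$ are linearly independent at every point of $S$. They define a subbundle $H^{-1}\otimes\C^3\subset W$, and hence an embedding
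\begin{equation*}
S\times\C P^2=P(H^{-1}\otimes\C^3)\hookrightarrow P(W).
\end{equation*}
The class $y$ restricts to $h+kx$, where $h$ is the hyperplane class of $\C P^2$. The substitution $y=h+kx$ does not change the determinant $a_{11}a_{22}-a_{12}^2$. We conclude by applying Lemma~\ref{product} to the restriction of $F$, with $u_1=x$ and $u_2=h$.
\end{proof}

We can now prove the results stated in Section~\ref{sect1}.

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $N=N_0N_1$, where $N_0$ is given by Lemma~\ref{exist} for $Z=B_{b,m}$ and $N_1$ by Proposition~\ref{RR}. Then (1) follows from Lemma~\ref{exist}, and (2) from Theorem~\ref{rigid}.

Let $b\ge4$, and suppose that $X$ exists. In Theorem~\ref{rigid}, the bundle $W$ has rank $b+1\ge5$, and
\begin{equation*}
c_1(F)^2-4c_2(F)=4d\,x^2+4d\,y^2 .
\end{equation*}
Proposition~\ref{obstruction} gives $16d^2=0$. This contradiction proves (3).
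\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{main-cor}]
Take $b=n-3\ge4$, $m=(b+1)(b+2)$, and $d=3k^2N^2$ with $k=1,2,\dots$. Since $3$ is not a sum of two rational squares, neither is $d$. For each such $d$, choose $E$ as in Theorem~\ref{main2}. Then $M=P(E)$ is a $\C P$-tower of height $3$ and dimension $2n$.

A homeomorphism preserves the rational Pontryagin classes by Novikov's theorem \cite{No}, and $H^*(M)$ is torsion free. By Theorem~\ref{main2}\,(3), $M$ is therefore not homeomorphic to a compact K\"ahler manifold.

The kernel of $\operatorname{Sym}^2H^2(M)\to H^4(M)$ is generated by $z^2-d(x^2+y^2)$, a quadratic form of determinant $d^2$. So the cohomology ring determines $d$, and different values of $d$ give different homotopy types. This proves Theorem~\ref{main}. The corollary follows from Proposition~\ref{package}.
\end{proof}

\begin{remark}\label{sharp}
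The rank assumption in Proposition~\ref{obstruction} cannot be weakened. On $B_{2,m}$, the tangent bundle along the fibres has $c_1^2-4c_2=4m^2x^2-3y^2$. For $b=3$, the bundle defining $B_{3,m}$ has a holomorphic symplectic form, and $\cO(-1)^\perp/\cO(-1)$ has $c_1^2-4c_2=4m^2x^2-4y^2$. Both quadratic forms are non-degenerate.
\end{remark}

\begin{remark}\label{open}
By Proposition~\ref{low} and Theorem~\ref{main}, the least dimension of a $\C P$-tower without a K\"ahler structure is $10$, $12$ or $14$. We have not determined which. Theorem~\ref{rigid} applies in dimensions $10$ and $12$, but by Remark~\ref{sharp} the final contradiction does not. A non-K\"ahler tower of height $2$ would give a topological vector bundle over some $\C P^k$ with no algebraic structure; see \cite{ABH} for that problem, which our method does not reach. Finally, our proof uses the Pontryagin classes, so it does not decide whether $M$ is homotopy equivalent to a K\"ahler manifold.
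\end{remark}

\begin{thebibliography}{99}

\bibitem{An} T.~Ando, {\it On extremal rays of the higher dimensional varieties}, Invent. Math. {\bf 81} (1985), 347--357.

\bibitem{ABH} A.~Asok, T.~Bachmann and M.~J.~Hopkins, {\it Algebraic vs.\ analytic: a survey}, arXiv:2607.26190.

\bibitem{AR} M.~F.~Atiyah and E.~Rees, {\it Vector bundles on projective $3$-space}, Invent. Math. {\bf 35} (1976), 131--153.

\bibitem{BP} C.~B\u{a}nic\u{a} and M.~Putinar, {\it On complex vector bundles on projective threefolds}, Invent. Math. {\bf 88} (1987), 427--438.

\bibitem{BH} A.~Borel and F.~Hirzebruch, {\it Characteristic classes and homogeneous spaces I}, Amer. J. Math. {\bf 80} (1958), 458--538.

\bibitem{CHJ} S.~Choi, T.~Hwang and H.~Jang, {\it Strong cohomological rigidity of Bott manifolds}, Adv. Math. (2025).

\bibitem{CMS} S.~Choi, M.~Masuda and D.~Y.~Suh, {\it Topological classification of generalized Bott towers}, Trans. Amer. Math. Soc. {\bf 362} (2010), 1097--1112.

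\bibitem{FGIL} X.~Fu, T.~Gong, S.~O.~Ivanov and Y.~Li, {\it Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{Fu} T.~Fujita, {\it On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. {\bf 10}, North-Holland, 1987, 167--178.

\bibitem{HK} F.~Hirzebruch and K.~Kodaira, {\it On the complex projective spaces}, J. Math. Pures Appl. {\bf 36} (1957), 201--216.

\bibitem{Ka} M.~Kapranov, {\it Rozansky--Witten invariants via Atiyah classes}, Compositio Math. {\bf 115} (1999), 71--113.

\bibitem{KO} S.~Kobayashi and T.~Ochiai, {\it Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. {\bf 13} (1973), 31--47.

\bibitem{KM} J.~Koll\'ar and S.~Mori, {\it Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{KS} S.~Kuroki and D.~Y.~Suh, {\it Classification of complex projective towers up to dimension $8$ and cohomological rigidity}, arXiv:1203.4403.

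\bibitem{LP} N.~Lindsay and D.~Panov, {\it Symplectic and K\"ahler structures on $\C P^1$-bundles over $\C P^2$}, Selecta Math. (N.S.) {\bf 27} (2021).

\bibitem{No} S.~P.~Novikov, {\it Topological invariance of rational Pontrjagin classes}, Dokl. Akad. Nauk SSSR {\bf 163} (1965), 298--300.

\bibitem{ST} S.~Schreieder and L.~Tasin, {\it K\"ahler structures on spin $6$-manifolds}, Math. Ann. {\bf 373} (2019), 397--419.

\bibitem{Sc} R.~L.~E.~Schwarzenberger, {\it Vector bundles on algebraic surfaces}, Proc. London Math. Soc. (3) {\bf 11} (1961), 601--622.

\bibitem{Su} D.~Sullivan, {\it Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 47} (1977), 269--331.

\bibitem{Th} W.~P.~Thurston, {\it Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. {\bf 55} (1976), 467--468.

\bibitem{Vo} C.~Voisin, {\it Hodge structures on cohomology algebras and geometry}, Math. Ann. {\bf 341} (2008), 39--69.

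\bibitem{Wi} J.~A.~Wi\'sniewski, {\it On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. {\bf 417} (1991), 141--157.

\bibitem{Ya} S.-T.~Yau, {\it Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. {\bf 74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
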